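\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ex}{\mathop{\mathbf{E}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vnoin}{\vspace{0.1in}\noindent}

\begin{document}

\title{A Truthful Constant Approximation to the Liquid Welfare\\ in Subadditive Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When bidders have budgets the VCG mechanism is unavailable, and truthfulness is an obstacle even with unlimited computation. Dobzinski and Paes Leme asked how well truthful combinatorial auctions can approximate the liquid welfare. We construct a truthful in expectation mechanism with a \emph{constant} approximation ratio for subadditive bidders with private budgets. It needs no prior and no large market assumption, and the guarantee is for the allocation that is actually delivered. The previous worst-case ratios grow with the number of items, even for submodular bidders.

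The mechanism optimizes exactly over a range of distributions and outputs a weighted allocation. The range is built from a sample of the bidders so that its optimum cannot rely on long-shot lotteries. The construction uses a Euclidean substitute for supporting prices, which loses only a constant factor for every subadditive valuation.
\end{abstract}

\section{Introduction}

\subsubsection*{Background and Our Results}

A bidder with a budget cannot always pay for the harm she causes to others, so VCG payments cannot be collected. Social welfare is then a hopeless objective: no truthful mechanism approximates it within a factor better than the number of bidders (see \cite{DPL14}). Dobzinski and Paes Leme \cite{DPL14} proposed to maximize the \emph{liquid welfare} instead, in which the value $v_i$ of each bidder counts only up to her budget $B_i$. They designed mechanisms for a single divisible good, and asked whether truthful mechanisms can approximate this objective well in combinatorial auctions. They raised computational efficiency as a further, separate question. This paper answers the first question for subadditive bidders.

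There are two ways to measure the liquid welfare of a random allocation $(A_1,\ldots,A_n)$:
\begin{itemize}
\item \textbf{Ex-ante Liquid Welfare:} $\sum_i\min(B_i,\Ex[v_i(A_i)])$. A tiny chance at a very valuable bundle counts as a full budget.
\item \textbf{Realized Liquid Welfare:} $\Ex[\sum_i\min(B_i,v_i(A_i))]$. Only delivered bundles count.
\end{itemize}
The second quantity is never larger than the first, and it may be smaller by a factor of $n$. It is the one used in earlier work on truthful combinatorial auctions with budgets \cite{FLP19}, and it is the one we approximate.

\vnoin \textbf{Theorem: }Combinatorial auctions with subadditive bidders and private budgets admit a truthful in expectation mechanism whose realized liquid welfare is at least $\frac1{1500}$ of the optimum on every instance. Every payment lies between $0$ and the reported budget, and truthful bidders have non-negative expected utility.

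\vnoin The theorem is about incentives, and the mechanism does not run in polynomial time. Its individual rationality holds in expectation only, so a bidder may pay and receive nothing. We have not tried to optimize the constant.

The proof needs a way to attribute the value of a bundle to its items. For subadditive valuations the usual additive supporting prices lose a logarithmic factor \cite{D07,BR11}. We show that the loss becomes constant once we pass to square roots of prices:

\vnoin \textbf{Theorem: }For every subadditive valuation $v$ and non-empty bundle $T$ there is a probability vector $q$ on $T$ such that, for all non-negative item prices $p$,
\[
v(T)\le 2\max_{A\subseteq T}\Big(v(A)-\sum_{j\in A}p_j\Big)+\Big(\sum_{j\in T}\sqrt{q_jp_j}\Big)^2 .
\]

\subsubsection*{Combinatorial Auctions with Budgets}

There are $m$ indivisible items and $n$ bidders, and each bidder privately knows her valuation and her budget. For one divisible good with linear values and public budgets, \cite{DPL14} gave truthful $2$-approximations and a lower bound of $\frac43$. Lu and Xiao obtained constant ratios for one divisible good with private budgets \cite{LX15}, and for several divisible goods under a large market assumption \cite{LX17}.

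The closest earlier work is by Fotakis, Lotidis and Podimata \cite{FLP19}, who adapt posted-price mechanisms for social welfare to liquid welfare. For XOS bidders, a subclass of subadditive bidders, they prove a ratio of $O(\log m)$ and report that the same method gives $O(\sqrt{\log m})$. They obtain constant ratios when there is a known prior or the market is competitive. Posted-price mechanisms for social welfare have since reached $O((\log\log m)^3)$ for subadditive bidders \cite{AKS21} and $O(\log\log m)$ for XOS bidders \cite{RS26}. Even if these bounds are carried over to liquid welfare without loss, they grow with $m$.

The posted-price mechanisms have advantages that ours lacks: they are universally truthful, are individually rational ex post, and use polynomially many queries. However, we know of no earlier constant worst-case ratio even for submodular bidders with public budgets, with truthfulness in expectation and unlimited computation.

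\subsubsection*{The Main Result, Part I: Weights in Place of Large Payments}

We optimize over a range of distributions, as Dobzinski and Dughmi \cite{DD09} did for multi-unit auctions without budgets. They optimize exactly over a range of \emph{weighted allocations}, in which an allocation is delivered only with some probability. Exact optimization gives truthfulness. The range is shaped so that its optimum has a desired form, which in their case makes it easy to find.

In our mechanism, weights let us charge a bidder more than she can pay. We maximize $\sum_iB_i\ln(1+u_i/B_i)$ over a range of distributions, where $u_i$ is the expected value of bidder $i$. If she imposes an externality $C_i$ on the others, her bundle gets weight $w_i=e^{-C_i/B_i}$ and she pays $(1-w_i)B_i$ in expectation. This formula for the weight comes from the partial allocation mechanism of Cole, Gkatzelis and Goel \cite{CGG13}, which we apply to a bidder's bundle together with her money. To deter overstated budgets we collect the payment as a lottery on the whole budget, a device of Bhattacharya et al.\ \cite{BCMX10}.

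\subsubsection*{The Main Result, Part II: A Range without Long Shots}

If the range contains all distributions, bidders may spend their budgets on small chances of very valuable bundles. This loses a factor of $\Omega(n)$ even for additive valuations. The main work is therefore in shaping the range.

A random sample of the bidders sets item prices. These prices are never charged. They only determine which bundles are allowed: a bidder may receive a bundle only if its price is at most her budget. This caps the best value $V_i$ that she can win. We show that, on average, the bidders with $V_i\gg B_i$ can simultaneously get a constant fraction of their caps. The optimum of the range must do about as well in expected value. Finally, a bidder whose expected value is comparable to her cap wins a valuable bundle with constant probability.

Learning prices from a sample and raising them one bidder at a time are familiar techniques \cite{DNS06,KV12}. Our update rule is different in that it adds vectors to the \emph{square roots} of the prices, using the second theorem above. The proof of that theorem begins by splitting a bundle between two price vectors, an idea from \cite{FFGL13} that also underlies subadditive prophet inequalities \cite{CC23} (see also \cite{CD26}).

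\subsubsection*{Open Questions}

The mechanism relies on risk neutrality, both for truthfulness and for participation.

\vnoin \textbf{Main Open Question: }Can the liquid welfare of subadditive bidders be approximated within a constant factor by a mechanism that is universally truthful, or at least individually rational ex post?

\vnoin It would also be good to determine the best constant, and to identify classes of valuations for which the mechanism can be implemented in polynomial time.

\section{Preliminaries}

\subsection{The Setting}

Let $M$ be a set of $m$ items and let $N=\{1,\ldots,n\}$ be the set of bidders. Bidder $i$ has a budget $B_i\in(0,\infty)$ and a valuation $v_i:2^M\to\mathbb R_{\ge0}$. All valuations, true or reported, are monotone, satisfy $v(\emptyset)=0$, and are \emph{subadditive}: $v(A\cup A')\le v(A)+v(A')$. An allocation is a tuple of disjoint bundles. We write
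\[
\OPT=\max_{(A_1,\ldots,A_n)}\sum_i\min(B_i,v_i(A_i)),\qquad
\ALG=\Ex\Big[\sum_i\min(B_i,v_i(\hat A_i))\Big],
\]
where $\hat A_i$ is the bundle that the mechanism delivers to bidder $i$ when all reports are truthful.

Norms and inner products are Euclidean. For $x\in\mathbb R^M$ and $A\subseteq M$ we write $\|x_A\|^2=\sum_{j\in A}x_j^2$. This is the price of $A$ when each item $j$ costs $x_j^2$.

\subsection{Truthfulness}

Budgets are hard, as in \cite{DPL14}. A bidder who receives $A$ and pays $\pi$ has utility $v_i(A)-\pi$ if $\pi\le B_i$, and $-\infty$ otherwise. Each bidder reports both a valuation and a budget.

\begin{definition}
A mechanism is \emph{truthful in expectation} if, whatever the others report, each bidder maximizes her expected utility by reporting her true valuation and budget. It is \emph{individually rational in expectation} if this maximum is always non-negative. Expectations are over the coins of the mechanism only.
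\end{definition}

\subsection{The Configuration LP}

We use one external result. Feige \cite{F09} proved that the configuration LP for welfare maximization with subadditive valuations has integrality gap at most $2$. By LP duality this has the following form.

\begin{theorem}[\cite{F09}]\label{thm-feige}
Let $(f_i)_{i\in I}$ be subadditive valuations, and let $W$ be the maximum of $\sum_if_i(A_i)$ over all allocations. There are non-negative numbers $(r_i)_{i\in I}$ and $(p_j)_{j\in M}$ such that $\sum_ir_i+\sum_jp_j\le2W$, and $r_i+\sum_{j\in A}p_j\ge f_i(A)$ for all $i\in I$ and $A\subseteq M$.
\end{theorem}

\section{Weighted Allocations for Bidders with Budgets}\label{sec-basic}

This section describes the building block of our construction, which we call the \emph{basic mechanism}. It works with any range that is specified by allowed bundles. We choose the range in Section \ref{sec-main}.

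\subsection{Definition}

A \emph{family} is a collection of bundles that contains $\emptyset$ and is closed under taking subsets. The basic mechanism is run on a set of \emph{participants}. For each participant $i$ it is given a family $\F_i(b)$ for every possible reported budget $b$, where $\F_i(b)\subseteq\F_i(b')$ whenever $b\le b'$. We write $\F_i$ for the family at the budget she actually reports.

The participants may include a \emph{dummy}, numbered $0$, whose report is fixed by the mechanism. The dummy has valuation $v_0(A)=|A|$, some budget $B_0>0$, and family $\F_0=2^M$. Its items remain unsold and its payment is ignored.

\begin{definition}
The \emph{range} $\R$ is the set of all distributions over allocations to the participants in which $A_i\in\F_i$ for every $i$. For $D\in\R$ let $u_i(D)=\Ex_{A\sim D}[v_i(A_i)]$ and
\[
\Phi(D)=\sum_kB_k\ln\Big(1+\frac{u_k(D)}{B_k}\Big),
\]
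where $k$ runs over the participants. Let $\Phi_{-i}$ be the same sum without the term of $i$, and let $\Phi^*_{-i}=\max_{D\in\R}\Phi_{-i}(D)$. The \emph{externality} of $i$ in $D$ is $C_i(D)=\Phi^*_{-i}-\Phi_{-i}(D)\ge0$.
\end{definition}

The range is compact and convex. Replacing the bundle of $i$ by $\emptyset$ keeps a distribution in the range and does not change $\Phi_{-i}$. Hence $\Phi^*_{-i}$ depends neither on the report of $i$ nor on her family. The mechanism is given in Figure \ref{fig-basic}.

\begin{figure}[ht]
\hrulefill
\begin{enumerate}
\item Choose $D^*\in\R$ that maximizes $\Phi$, breaking ties by a fixed rule.
\item For each participant $i$ set the weight $w_i=\exp(-C_i(D^*)/B_i)$.
\item Draw an allocation $A\sim D^*$. Participant $i$ receives $A_i$ with probability $w_i$, and nothing otherwise.
\item Participant $i$ pays $B_i$ with probability $1-w_i$, and nothing otherwise. All coins are independent.
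\end{enumerate}
\hrulefill
\caption{The Basic Mechanism}\label{fig-basic}
\end{figure}

\begin{lemma}\label{lemma-truthful}
Suppose that the maps $\F_i(\cdot)$, the presence of the dummy, and its budget do not depend on the reports of the participants. Suppose also that either the dummy is present or all the families $\F_i(b)$ equal $2^M$. Then the basic mechanism is truthful in expectation and individually rational in expectation.
\end{lemma}
\begin{proof}
Fix a bidder $i$ with true valuation $v$ and budget $B$, and fix the other reports. Let $\R(b)$ be the range when she reports budget $b$. For a distribution $D$ let $u(D)$ be her true expected value and let $C(D)=C_i(D)$. Neither function depends on her report. Suppose she reports budget $b$, together with any valuation, and $D$ is chosen. Unless her budget is violated, her expected utility is
\[
\varphi(D,b)=e^{-C(D)/b}u(D)-b\big(1-e^{-C(D)/b}\big)
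=e^{-C(D)/b}\Big(u(D)-b\big(e^{C(D)/b}-1\big)\Big).
\]
With $\Phi$ evaluated at her true type,
\[
\varphi(D,B)=e^{-C(D)/B}\big(u(D)+B\big)-B=B\exp\Big(\frac{\Phi(D)-\Phi^*_{-i}}{B}\Big)-B .
\]
This is increasing in $\Phi(D)$. A truthful report therefore gives her $\varphi^*=\max_{D\in\R(B)}\varphi(D,B)$. Moreover $\varphi^*\ge0$, since $\max\Phi\ge\Phi^*_{-i}$.

Now consider any report with budget $b$, and let $D\in\R(b)$ be the chosen distribution.

Suppose that $b\le B$, so that $D\in\R(B)$. For $C\ge0$, the function $e^{-C/b}$ is non-decreasing in $b$, and $b(e^{C/b}-1)=\sum_{k\ge1}C^k/(k!\,b^{k-1})$ is non-increasing in $b$. By the second expression for $\varphi$, either $\varphi(D,b)<0$ or $\varphi(D,b)\le\varphi(D,B)$. In both cases her utility is at most $\varphi^*$.

Suppose that $b>B$. If $C(D)>0$, she is charged $b$ with positive probability and her expected utility is $-\infty$. If $C(D)=0$, her utility is $u(D)=\varphi(D,B)$, so it suffices to show that $D\in\R(B)$. This is clear if all families equal $2^M$. Otherwise the dummy is present. Then $D$ must give her the empty bundle with probability $1$, since otherwise moving her bundle to the dummy would strictly increase $\Phi_{-i}$, contradicting $C(D)=0$. Again $D\in\R(B)$.
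\end{proof}

\subsection{Properties of the Optimal Distribution}

For the rest of the paper all reports are truthful, except in the proof of Lemma \ref{lemma-main-truthful}. For each participant define
\[
u_i=u_i(D^*),\qquad \mu_i=\frac{B_i}{B_i+u_i}\in(0,1],\qquad s_i=\mu_iu_i=(1-\mu_i)B_i\le B_i .
\]
Let $\sigma=\sum_is_i$, where the sum includes the dummy if it is present.

\begin{lemma}\label{lemma-optimum}
The following hold.
\begin{enumerate}
\item For every $D\in\R$, $\sum_i\mu_iu_i(D)\le\sigma$.
\item For every allocation with $A_i\in\F_i$ for all $i$, $\sum_i\min(B_i,v_i(A_i))\le2\sigma$.
\item For every participant $i$, $w_i\ge\mu_i$ and $w_i\ge1/e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The derivative of $\Phi((1-t)D^*+tD)$ at $t=0$ is $\sum_i\mu_i(u_i(D)-u_i)$. It is non-positive because $\R$ is convex and $D^*$ is optimal. This is the first statement.

For the second, a minimum is at most a weighted average, so
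\[
\min(B_i,v_i(A_i))\le(1-\mu_i)B_i+\mu_iv_i(A_i)=s_i+\mu_iv_i(A_i).
\]
Sum over $i$ and apply the first statement.

For the third, let $D\in\R$ maximize $\Phi_{-i}$. By the concavity of the logarithm and then the first statement,
\[
C_i(D^*)\le\sum_{k\ne i}\mu_k\big(u_k(D)-u_k\big)\le\sigma-\sum_{k\neq i}s_k=s_i .
\]
Hence $w_i\ge e^{-(1-\mu_i)}$, which is at least $\mu_i$ and at least $1/e$.
\end{proof}

\subsection{Warmup: The Full Range is Not Enough}

Take $\F_i=2^M$ for all $i$ and no dummy. Lemma \ref{lemma-optimum} then controls the expected values of the bidders, but the realized liquid welfare can be very small.

Let $k\ge2$, and consider $k+1$ additive bidders with budget $1$. The items are a prize and $k$ ordinary items. Bidder $i\le k$ values the prize at $k^3$ and ordinary item $i$ at $1$. Bidder $k+1$ values each ordinary item at $1/k$. All other values are $0$. Clearly $\OPT\ge k$.

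The first inequality of Lemma \ref{lemma-optimum} is tight for $D^*$, so every allocation in the support of $D^*$ maximizes $\sum_i\mu_iv_i(A_i)$. In particular, the prize always goes to one of the first $k$ bidders. By strict concavity the vector $(u_i)$ is unique, so by symmetry $u_i\ge k^2$ for all $i\le k$. Also $u_{k+1}\le1$. It follows that $\mu_i\le\frac1{1+k^2}<\frac1{2k}\le\frac{\mu_{k+1}}k$ for $i\le k$, so all ordinary items go to bidder $k+1$. At most two bidders receive anything, and $\ALG\le2$.

\section{Certificates for Subadditive Valuations}\label{sec-certificates}

In the example, most bidders should have been denied access to the prize. To do this in general we need to recognize when the favorite bundles of different bidders conflict. We attach a unit vector to each bundle, and show that bundles whose vectors are nearly orthogonal can be served together.

\subsection{Existence}

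\begin{definition}
Let $v$ be a valuation and let $T\neq\emptyset$. For $x\in\mathbb R^M_{\ge0}$ let $U(x)=\max_{A\subseteq T}\big(v(A)-\|x_A\|^2\big)$. A \emph{certificate} of $(v,T)$ is a unit vector $c\in\mathbb R^M_{\ge0}$, supported on $T$, such that
\[
v(T)\le2U(x)+\ip cx^2\qquad\text{for all }x\in\mathbb R^M_{\ge0}.
\]
\end{definition}

A certificate of $(v,T)$ is also a certificate of $(\lambda v,T)$ for every $\lambda>0$: apply the inequality to $x/\sqrt\lambda$ and multiply by $\lambda$. The next statement is the second theorem of the introduction, with $q_j=c_j^2$ and $p_j=x_j^2$.

\begin{theorem}\label{thm-certificate}
If $v$ is subadditive and $T\ne\emptyset$, then $(v,T)$ has a certificate.
\end{theorem}
\begin{proof}
Let $Z$ be the set of vectors supported on $T$ with all coordinates in $[0,\sqrt{v(T)}]$. Take $x,x'\in Z$ and let $A=\{j\in T:x_j\le x'_j\}$. Then $\|x_A\|^2+\|x'_{T\setminus A}\|^2\le\ip x{x'}$. By subadditivity,
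\[
U(x)+U(x')+\ip x{x'}\ge v(A)+v(T\setminus A)\ge v(T).
\]
Let $K$ be the convex hull of $\{(x,U(x)):x\in Z\}$. It is compact, since $Z$ is compact and $U$ is continuous. The expression $r+r'+\ip x{x'}$ is affine in each of $(x,r)$ and $(x',r')$ separately. Therefore
\begin{equation}\label{eq-pair}
r+r'+\ip x{x'}\ge v(T)\qquad\text{for all }(x,r),(x',r')\in K .
\end{equation}

Let $(y,r)$ minimize $r+\frac12\|y\|^2$ over $K$. For $x\in Z$, the derivative of this objective in the direction of $(x,U(x))$ is non-negative, that is, $U(x)-r+\ip y{x-y}\ge0$. Applying \eqref{eq-pair} with both points equal to $(y,r)$ gives $2r+\|y\|^2\ge v(T)$. Together,
\[
2U(x)\ge2r+2\|y\|^2-2\ip yx\ge v(T)+\|y\|^2-2\ip yx .
\]
Write $y=tc$, where $t\ge0$ and $c$ is a non-negative unit vector supported on $T$ (any such vector if $y=0$). Since $t^2-2t\ip cx\ge-\ip cx^2$, the required inequality holds for all $x\in Z$.

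Finally, let $x\in\mathbb R^M_{\ge0}$ be arbitrary. Obtain $\bar x\in Z$ by setting the coordinates outside $T$ to $0$ and truncating the others at $\sqrt{v(T)}$. A subset of $T$ that contains a truncated coordinate has non-positive profit under both vectors, and the empty set has profit $0$. Thus $U(\bar x)=U(x)$. Since $0\le\ip c{\bar x}\le\ip cx$, the inequality for $\bar x$ implies the inequality for $x$.
\end{proof}

\subsection{Nearly Orthogonal Certificates Give High Welfare}

\begin{lemma}\label{lemma-packing}
For each $i\in I$, let $f_i$ be a subadditive valuation, let $c_i$ be a certificate of $(f_i,T_i)$, and let $t_i\ge0$. Let $W$ be the maximum of $\sum_if_i(A_i)$ over allocations with $A_i\subseteq T_i$ for all $i$. Then
\[
\Big(\sum_it_i\sqrt{f_i(T_i)}\Big)^2\le2W\cdot\Big(2\sum_it_i^2+\Big\|\sum_it_ic_i\Big\|^2\Big).
\]
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm-feige} to the subadditive valuations $A\mapsto f_i(A\cap T_i)$, whose optimal welfare is $W$. Let $x_j=\sqrt{p_j}$. Then $\sum_ir_i+\|x\|^2\le2W$, and $r_i\ge f_i(A)-\|x_A\|^2$ for all $A\subseteq T_i$. By the definition of a certificate, $f_i(T_i)\le2r_i+\ip{c_i}x^2$, and so $\sqrt{f_i(T_i)}\le\sqrt{2r_i}+\ip{c_i}x$. Multiplying by $t_i$, summing, and using the Cauchy--Schwarz inequality,
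\begin{align*}
\sum_it_i\sqrt{f_i(T_i)}&\le\sum_i\sqrt2\,t_i\sqrt{r_i}+\Big\langle\sum_it_ic_i,\,x\Big\rangle\\
&\le\Big(2\sum_it_i^2+\Big\|\sum_it_ic_i\Big\|^2\Big)^{1/2}\Big(\sum_ir_i+\|x\|^2\Big)^{1/2}.\qedhere
\end{align*}
\end{proof}

\section{The Main Result: A Constant Approximation}\label{sec-main}

\subsection{The Range}

Fix in advance a certificate for every pair $(v,T)$ with $T\neq\emptyset$, and a tie-breaking order on bundles. The mechanism scans the bidders in a fixed order while maintaining a vector of square roots of prices. Only sampled bidders change this vector. The details are in Figure \ref{fig-main}.

\begin{figure}[ht]
\hrulefill
\begin{enumerate}
\item Put each bidder in the sample $S$ independently with probability $\frac12$, and let $P=N\setminus S$. Bidders in $S$ receive nothing and pay nothing.
\item Let $z^0=0\in\mathbb R^M$. For $i=1,\ldots,n$:
\begin{itemize}
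\item Let $\F_i(b)=\{A\subseteq M:\|z^{i-1}_A\|^2\le b\}$ and $\F_i=\F_i(B_i)$.
\item Let $T_i$ maximize $v_i$ over $\F_i$, and let $V_i=v_i(T_i)$. Call $i$ \emph{saturated} if $V_i>48B_i$.
\item If $i$ is saturated, let $y_i=\sqrt{B_i}\,c_i$, where $c_i$ is the certificate of $(v_i,T_i)$. Otherwise let $y_i=0$.
\item If $i\in S$, let $z^i=z^{i-1}+y_i$. Otherwise let $z^i=z^{i-1}$.
\end{itemize}
\item Let $z=z^n$. Run the basic mechanism on the bidders in $P$ with the families above. If $z\ne0$, include a dummy with budget $B_0=\|z\|^2/450$.
\end{enumerate}
\hrulefill
\caption{The Mechanism for Subadditive Bidders with Private Budgets}\label{fig-main}
\end{figure}

For a bidder $i\in P$, the quantities $T_i$, $V_i$ and $y_i$ are used only in the analysis.

\begin{theorem}\label{thm-main}
For subadditive bidders with private budgets, the mechanism in Figure \ref{fig-main} is truthful in expectation and individually rational in expectation. Each bidder pays either $0$ or her reported budget, and $\ALG\ge\OPT/1500$.
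\end{theorem}

The statement about payments is immediate from Figure \ref{fig-basic}. We prove the incentive properties first and then the approximation ratio.

\begin{lemma}\label{lemma-main-truthful}
The mechanism is truthful in expectation and individually rational in expectation.
\end{lemma}
\begin{proof}
Condition on $S$, which is independent of the reports. A bidder in $S$ has utility $0$ whatever she reports. The vectors $z^0,\ldots,z^n$ depend only on the reports of the bidders in $S$. So do the maps $\F_i(\cdot)$, the presence of the dummy, and its budget. Each $\F_i(b)$ is a family and grows with $b$. If $z\ne0$, the dummy is present. If $z=0$, then every $z^i$ is $0$, because the vectors $y_i$ are non-negative, and all families equal $2^M$. In both cases Lemma \ref{lemma-truthful} applies to the bidders in $P$.
\end{proof}

\subsection{The Range Contains a Good Allocation}

From now on expectations are over the choice of $S$, unless stated otherwise. The quantities $u_i,\mu_i,s_i,w_i$ and $\sigma$ refer to the run of the basic mechanism in Step 3, with $\sigma=0$ if there are no participants. Let $H$ be the set of saturated bidders in $P$, and define
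\[
z'=\sum_{i\in H}y_i,\qquad Q=\Ex\Big[\sum_{i\in N}\|y_i\|^2\Big],\qquad X=\Ex[\sigma].
\]
Thus $Q$ is the expected total budget of all saturated bidders.

We use the following fact repeatedly. The objects $\F_i,T_i,V_i$ and $y_i$ are determined by the coins of bidders $1,\ldots,i-1$, so they are independent of whether $i$ is sampled.

\begin{lemma}\label{lemma-norms}
We have $\Ex\big[\sum_{i\in H}B_i\big]=\frac12Q$, $\ \Ex\|z\|^2\le\frac32Q$, and $\Ex\|z'\|^2\le5Q$.
\end{lemma}
\begin{proof}
By the fact above, $\Ex\big[\sum_{i\in P}\|y_i\|^2\big]=\Ex\big[\sum_{i\in S}\|y_i\|^2\big]=Q/2$. This gives the first statement.

Let $i\in S$ be saturated. The vector $y_i$ is supported on $T_i\in\F_i$, so $\ip{z^{i-1}}{y_i}\le\|z^{i-1}_{T_i}\|\cdot\|y_i\|\le B_i$. Hence
\[
\|z^i\|^2-\|z^{i-1}\|^2=2\ip{z^{i-1}}{y_i}+\|y_i\|^2\le3\|y_i\|^2 .
\]
No other bidder changes the vector. Therefore $\|z\|^2\le3\sum_{i\in S}\|y_i\|^2$, which gives the second statement.

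Let $\xi_i=1$ if $i\in P$ and $\xi_i=-1$ if $i\in S$, so that $z'-z=\sum_i\xi_iy_i$. For $k<i$, the sign $\xi_i$ has mean $0$ and is independent of $\xi_k\ip{y_k}{y_i}$. All cross terms thus vanish in expectation, and $\Ex\|z'-z\|^2=Q$. By the triangle inequality in $L^2$, we get $\Ex\|z'\|^2\le(\sqrt{3/2}+1)^2Q\le5Q$.
\end{proof}

\begin{lemma}\label{lemma-opt}
$\OPT\le4X+\frac32Q$.
\end{lemma}
\begin{proof}
Fix an optimal allocation $(O_1,\ldots,O_n)$ and let $o_i=\min(B_i,v_i(O_i))$. Call $i$ \emph{blocked} if $O_i\notin\F_i$. Since $0\le z^{i-1}\le z$ coordinatewise, a blocked bidder satisfies $o_i\le B_i<\|z_{O_i}\|^2$. The bundles $O_i$ are disjoint, so the blocked bidders contribute at most $\|z\|^2$ to $\OPT$. Whether $i$ is blocked is independent of whether $i\in P$. Using Lemma \ref{lemma-norms},
\[
\Ex\Big[\sum_{i\in P\text{ not blocked}}o_i\Big]\ge\frac12\big(\OPT-\Ex\|z\|^2\big)\ge\frac12\Big(\OPT-\frac32Q\Big).
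\]
Now give $O_i$ to each bidder in $P$ who is not blocked, and nothing to the other participants. This allocation respects the families. By the second part of Lemma \ref{lemma-optimum}, the left-hand side is at most $2X$.
\end{proof}

\subsection{The Optimal Distribution Avoids Long Shots}

For $i\in H$ define
\[
\rho_i=\frac{V_i}{B_i+u_i}=\frac{\mu_iV_i}{B_i}>0 .
\]
This ratio is large when the best allowed outcome of bidder $i$ is far above both her budget and her expected value. The next lemma bounds it on average.

\begin{lemma}\label{lemma-longshots}
Let $G=\Ex\big[\sum_{i\in H}B_i\sqrt{\rho_i}\big]$. Then $Q\le4X$ and $G\le\sqrt{48}\,X$.
\end{lemma}
\begin{proof}
Fix $S$. Apply Lemma \ref{lemma-packing} with $I=H$, $f_i=\mu_iv_i$ and $t_i=\sqrt{B_i}$. Recall that $c_i$ is also a certificate of $(\mu_iv_i,T_i)$. Every subset of $T_i$ belongs to $\F_i$, so the first part of Lemma \ref{lemma-optimum} gives $W\le\sigma$. Also $t_i\sqrt{f_i(T_i)}=B_i\sqrt{\rho_i}$ and $\sum_{i\in H}t_ic_i=z'$. Hence
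\[
\sum_{i\in H}B_i\sqrt{\rho_i}\le\sqrt{2\sigma}\cdot\Big(2\sum_{i\in H}B_i+\|z'\|^2\Big)^{1/2}.
\]
Take expectations. By the Cauchy--Schwarz inequality and Lemma \ref{lemma-norms},
\begin{equation}\label{eq-upper}
G\le\sqrt{2X}\cdot\sqrt{Q+5Q}=\sqrt{12QX}.
\end{equation}

On the other hand, every $i\in H$ has $\rho_i>48\mu_i\ge48\mu_i^2$. So $B_i\sqrt{\rho_i}\ge\sqrt{48}\,\mu_iB_i=\sqrt{48}\,(B_i-s_i)$. Summing over $H$ and taking expectations gives $G\ge\sqrt{48}\,(Q/2-X)$.

Combining this with \eqref{eq-upper} yields $Q-2X\le\sqrt{QX}$, or equivalently $(\sqrt Q-2\sqrt X)(\sqrt Q+\sqrt X)\le0$. Thus $Q\le4X$. Substituting into \eqref{eq-upper} gives the bound on $G$.
\end{proof}

\begin{lemma}\label{lemma-realized}
$X\le150\cdot\ALG$.
\end{lemma}
\begin{proof}
Fix $S$. For $i\in P$ let $\ell_i=w_i\cdot\Ex_{A\sim D^*}[\min(B_i,v_i(A_i))]$, so that $\ALG=\Ex\big[\sum_{i\in P}\ell_i\big]$. Every bundle $A_i$ that bidder $i$ can receive has $v_i(A_i)\le V_i$. We bound $s_i$ in two cases, using the third part of Lemma \ref{lemma-optimum} in each.

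If $i\in P\setminus H$, then $V_i\le48B_i$ and so $\min(B_i,v_i(A_i))\ge v_i(A_i)/48$. Since $w_i\ge\mu_i$,
\begin{equation}\label{eq-unsaturated}
s_i=\mu_iu_i\le w_iu_i\le48\,\ell_i .
\end{equation}

If $i\in H$, then $V_i>B_i$ and so $\min(B_i,v_i(A_i))\ge\frac{B_i}{V_i}v_i(A_i)$. Since $w_i\ge1/e$, we have $s_i/\rho_i=B_iu_i/V_i\le e\,\ell_i$. The geometric mean of the three numbers $48s_i/\rho_i$, $\,s_i\sqrt{\rho_i/48}$ and $s_i\sqrt{\rho_i/48}$ is $s_i$. By the AM--GM inequality, together with $s_i\le B_i$ and $16e<48$,
\begin{equation}\label{eq-saturated}
s_i\le\frac{16s_i}{\rho_i}+\frac23\,s_i\sqrt{\frac{\rho_i}{48}}\le48\,\ell_i+\frac{2}{3\sqrt{48}}\,B_i\sqrt{\rho_i}.
\end{equation}

The dummy contributes at most $\|z\|^2/450$ to $\sigma$. By Lemmas \ref{lemma-norms} and \ref{lemma-longshots}, this is at most $Q/300\le X/75$ in expectation. Sum \eqref{eq-unsaturated} and \eqref{eq-saturated} over the bidders in $P$, add the dummy, and take expectations. By Lemma \ref{lemma-longshots},
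\[
X\le48\cdot\ALG+\frac{2}{3\sqrt{48}}\,G+\frac X{75}\le48\cdot\ALG+\Big(\frac23+\frac1{75}\Big)X .
\]
Hence $\frac8{25}X\le48\cdot\ALG$, as claimed.
\end{proof}

\noindent By Lemmas \ref{lemma-opt}, \ref{lemma-longshots} and \ref{lemma-realized},
\[
\OPT\le4X+\tfrac32Q\le10X\le1500\cdot\ALG .
\]
Together with Lemma \ref{lemma-main-truthful}, this proves Theorem \ref{thm-main}.

\end{document}
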